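\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lemma}[prp]{Lemma}
\newtheorem{theorem}[prp]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prp]{Remark}

\newcommand{\cg}{\mathcal{CG}}
\newcommand{\aut}{{\sf Aut}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title[On distance-regular covers of complete graphs with a regular covering group]
{On the smallest eigenvalue of distance-regular covers of complete graphs with a regular covering group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider distance-regular antipodal $r$-covers of $K_n$ whose covering group is regular on each fibre. A short linear independence argument shows that the multiplicity $m_\theta$ of the second largest eigenvalue of such a cover satisfies $nr(r-1)\le m_\theta(m_\theta+1)$. Consequently, the smallest eigenvalue never equals $-\sqrt{\sqrt n+1}$. This proves both of Tsiovkina's theorems on abelian covers with that eigenvalue and a rank~$3$ group on the fibres, by showing that their hypotheses cannot be met. The nonexistence of these abelian covers was announced by Iverson and Mixon, whose argument goes through complex equiangular tight frames. Our proof uses only the real adjacency matrix of the cover, and it also applies to non-abelian covering groups.
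\end{abstract}

\maketitle

\noindent{\it Keywords:} distance-regular graph, antipodal cover, covering group, rank 3 group, absolute bound.

\noindent{\it 2020 MSC:} 05E30; 05E18; 05C50

\section{Introduction}\label{Introduction}

Our subject is the class of antipodal distance-regular graphs of diameter three. Following \cite{GodsilHensel,Tsi}, we call a connected graph $\Gamma$ an \emph{$(n,r,\mu)$-cover} if its vertices are divided into $n$ \emph{fibres} of size $r\ge2$ so that no edge lies inside a fibre, the edges between any two fibres form a perfect matching, and non-adjacent vertices of different fibres always have $\mu\ge1$ common neighbours. The automorphisms that preserve every fibre form the \emph{covering group} $\cg(\Gamma)$. The cover is \emph{regular} if this group acts regularly on each fibre, and \emph{abelian} if, moreover, the group is commutative. We denote the eigenvalues of $\Gamma$ by $n-1>\theta>-1>\tau$, and the multiplicity of $\theta$ by $m_\theta$.

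Coutinho, Godsil, Shirazi, and Zhan \cite{CGSZ} deduced from the absolute bound for complex equiangular lines that $\tau\le-\sqrt{\sqrt n+1}$ for abelian covers with odd $r$. In the case of equality the cover would produce $d^2$ equiangular lines in $\mathbb C^d$, where $d=t^2-1$, and would have parameters
\begin{equation}\label{params}
(n,r,\mu)=\big((t^2-1)^2,\ r,\ (t-1)^2(t^2+t-1)/r\big),\qquad t\in\mathbb Z,\quad t\ge2,
\end{equation}
with $r$ a divisor of $t-1$ coprime to $6$. Tsiovkina \cite{Tsi} studied such covers under a symmetry assumption. Using the classifications of $2$-transitive and rank~$3$ permutation groups, she obtained the next two theorems. In both, $\Gamma$ is an abelian cover with parameters \eqref{params}, $G=\aut(\Gamma)$, $\Sigma$ is the set of fibres, and a superscript indicates an induced permutation group.

\begin{theorem}[{see \cite[Theorem 1.8]{Tsi}}]\label{Thm:Primitive}
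Assume that $G^\Sigma$ is primitive of rank $3$. Then either $G^\Sigma$ is almost simple, or $T\times T\trianglelefteq G^\Sigma\le T_0\wr S_2$ for a $2$-transitive group $T_0$ of degree $t^2-1=(q^4-1)/(q-1)$ with socle $T\simeq L_4(q)$.
\end{theorem}

\begin{theorem}[{see \cite[Theorem 1.9]{Tsi}}]\label{Thm:Imprimitive}
Assume that $G^\Sigma$ is imprimitive of rank $3$, with nontrivial block system $\cB$. Take $F\in B\in\cB$, and let $M$ be the stabilizer of the fibre $F$ in $G$. Then the stabilizer of $B$ induces on $B$ an affine group of degree $p^l$, with $p$ prime, and we are in one of three cases:
\begin{itemize}
\item[$(1)$] $G^{\cB}$ is almost simple with socle $L_2(8)$, $|\cB|=9$, and $l$ is even;
\item[$(2)$] $G^{\cB}$ is almost simple with socle $L_5(3)$, $|\cB|=121$, $(t,r,p,l)=(12,11,13,2)$, and $M^B$ lies in $GL_2(13)$ or in $\Gamma L_1(13^2)$;
\item[$(3)$] $G^{\cB}$ is affine, $t-1$ and $t+1$ are odd prime powers, and $\{|B|,|\cB|\}=\{(t-1)^2,(t+1)^2\}$.
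\end{itemize}
\end{theorem}

In March 2025, Iverson and Mixon \cite{IM} announced that the abelian covers in question do not exist at all, which implies both theorems. Theirs is the simplest earlier proof known to us. According to the abstract of their talk, it combines a theorem of Godsil and Hensel with a 2017 observation of Waldron. We know of no published account, and the following outline is our reconstruction from that abstract. By \cite{GodsilHensel}, each nontrivial character $\chi$ of $\cg(\Gamma)$ gives a Hermitian matrix $S_\chi$ with eigenvalue multiplicities $d$ and $d^2-d$, and hence $d^2$ equiangular lines in $\mathbb C^d$. Such lines form a projective $2$-design, so the tensor squares of their unit vectors form an equiangular tight frame in dimension $d(d+1)/2$ (see \cite{Waldron}). The entrywise square of $S_\chi$, which is $S_{\chi^2}$, then has eigenvalue multiplicities $d(d\pm1)/2$. This is contradictory for $d>3$.

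Our aim is a proof that needs neither of these two ingredients. It involves no characters, complex lines, frames or designs, and it rests on the following inequality.

\begin{theorem}\label{Thm:Bound}
Every regular $(n,r,\mu)$-cover satisfies
\begin{equation}\label{bound}
n\binom r2\le\binom{m_\theta+1}2.
\end{equation}
\end{theorem}

Substituting \eqref{params} into \eqref{bound} gives our main result. It requires neither commutativity of the covering group nor any divisibility condition on $r$.

\begin{theorem}\label{Thm:Main}
No regular cover, and so no abelian cover, has parameters \eqref{params}. In particular, Theorems \ref{Thm:Primitive} and \ref{Thm:Imprimitive} hold, and none of the cases listed in them occurs.
\end{theorem}

The method of bounding the size of a set of vectors $f$ by proving that the matrices $ff^\T$ are linearly independent is Gerzon's (see \cite{LS}). Tensor squares are also behind Waldron's observation. With one vector for each vertex, the method leads to the classical absolute bound $nr\le\binom{m_\theta+1}{2}$ for $r>2$ (see \cite[Theorem 3.1(h)]{CGSZ} for its hypotheses), which does not exclude \eqref{params} when $r\ge4$. What we add is the use of one vector for each \emph{pair} of vertices in a fibre, and the observation that a linear dependence would then give $\Gamma$ the eigenvalue $-\tau^2<\tau$. The vectors we use lie in the equi-isoclinic subspaces that Godsil and Hensel attached to the fibres (see \cite{GodsilHensel,FIJM}), but no result about these subspaces is needed.

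Section~\ref{Preliminaries} recalls the spectrum of a cover. Theorem~\ref{Thm:Bound} is proved in Section~\ref{ProofBound}, and Theorem~\ref{Thm:Main} in Section~\ref{ProofMain}.

\section{Preliminaries}\label{Preliminaries}

Let $\Gamma$ be an $(n,r,\mu)$-cover with adjacency matrix $A$. For a vertex $x$ we write $[x]$ for its neighbourhood, $F(x)$ for its fibre, and $e_x$ for its characteristic vector. Vectors are real columns indexed by the vertices, so that $(Af)(x)=\sum_{u\in[x]}f(u)$. Let $W$ be the space of vectors with sum zero on every fibre. It has dimension $n(r-1)$ and is spanned by the differences $e_x-e_y$ with $F(x)=F(y)$.

Define $\theta>\tau$ to be the real numbers with
\begin{equation}\label{roots}
\theta+\tau=n-2-r\mu,\qquad \theta\tau=1-n.
\end{equation}
Then $(\theta+1)(\tau+1)=-r\mu<0$, so $\tau<-1$ and $0<\theta<n-1$. The next lemma is standard (see \cite{BCN,GodsilHensel}), and we include its proof for completeness.

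\begin{lemma}\label{Lem:Spectrum}
The eigenvalues of $A$ are $n-1$, $\theta$, $-1$ and $\tau$. The $\theta$-eigenspace is $(A-\tau I)W$, and its dimension is
\[
m_\theta=\frac{-\tau\,n(r-1)}{\theta-\tau}.
\]
\end{lemma}

\begin{proof}
On the vectors that are constant on fibres, $A$ acts as the adjacency matrix of $K_n$, with eigenvalues $n-1$ and $-1$ and trace $0$. Their orthogonal complement $W$ is therefore $A$-invariant, and $A$ has trace $0$ on it.

If $z\in[x]$, then each of the other $n-2$ neighbours of $x$ has one neighbour in $F(z)$. Hence $x$ and $z$ have $\lambda=n-2-(r-1)\mu$ common neighbours. Distinct vertices of one fibre have none. Thus
\[
A^2e_x=(n-1)e_x+(\lambda-\mu)Ae_x+\mu\sum_{z\notin F(x)}e_z.
\]
The last term depends only on $F(x)$, so \eqref{roots} gives $(A-\theta I)(A-\tau I)=0$ on $W$. It follows that $(A-\tau I)/(\theta-\tau)$ projects $W$ onto the $\theta$-eigenspace. The rank of this projection equals its trace on $W$, which is the stated number. As this number lies strictly between $0$ and $\dim W$, both $\theta$ and $\tau$ occur.
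\end{proof}

\section{Proof of Theorem~\ref{Thm:Bound}}\label{ProofBound}

Let $\cP$ be the set of all two-element subsets of fibres, so that $|\cP|=n\binom r2$. For $P=\{x,y\}\in\cP$, taken in either order, put
\[
f_P=(A-\tau I)(e_x-e_y).
\]
This vector has entries $-\tau$ at $x$, $\tau$ at $y$, $1$ on $[x]$, $-1$ on $[y]$, and $0$ elsewhere. Say that two members of $\cP$ are \emph{matched} if they lie in different fibres and the matching between these fibres carries one onto the other. Then, for every $\{z,w\}\in\cP$,
\begin{equation}\label{products}
f_P(z)f_P(w)=
\begin{cases}
-\tau^2&\text{if }P=\{z,w\},\\
-1&\text{if $P$ and $\{z,w\}$ are matched},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

We claim that the matrices $f_Pf_P^\T$, $P\in\cP$, are linearly independent. Suppose that $\sum_P c_Pf_Pf_P^\T=0$. Fix $g\in\cg(\Gamma)$ with $g\ne1$. By regularity, $\{z,z^g\}\in\cP$ for every vertex $z$, so we may define a vector $\varphi$ by $\varphi(z)=c_{\{z,z^g\}}$. Since $g$ preserves edges and fibres, the pairs matched with $\{z,z^g\}$ are the $n-1$ distinct pairs $\{u,u^g\}$ with $u\in[z]$. By \eqref{products}, the $(z,z^g)$-entry of our relation reads
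\[
\tau^2\varphi(z)+\sum_{u\in[z]}\varphi(u)=0.
\]
Thus $A\varphi=-\tau^2\varphi$. But $-\tau^2<\tau$, and $\tau$ is the smallest eigenvalue of $A$, so $\varphi=0$. Since $\cg(\Gamma)$ is transitive on each fibre, every member of $\cP$ has the form $\{z,z^g\}$ for some $z$ and some $g\neq1$. Hence all $c_P$ vanish, as claimed.

By Lemma~\ref{Lem:Spectrum}, every $f_P$ lies in the $\theta$-eigenspace. If $b_1,\dots,b_{m_\theta}$ is a basis of that space, then every $f_Pf_P^\T$ lies in the span of the $\binom{m_\theta+1}2$ matrices $b_ib_j^\T+b_jb_i^\T$ with $i\le j$. Therefore $|\cP|\le\binom{m_\theta+1}2$. \qed

\section{Proof of Theorem~\ref{Thm:Main}}\label{ProofMain}

Suppose that a regular cover has parameters \eqref{params}, and put $d=t^2-1\ge3$. We have $n-2-r\mu=t^3-3t$ and $n-1=t^2(t^2-2)$, so $\theta=t(t^2-2)$ and $\tau=-t$ by \eqref{roots}. Since $n=d^2$ and $\theta-\tau=td$, Lemma~\ref{Lem:Spectrum} gives $m_\theta=(r-1)d$. Now \eqref{bound} becomes
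\[
d^2r(r-1)\le(r-1)d\,\big((r-1)d+1\big).
\]
Dividing by $(r-1)d$, we get $dr\le(r-1)d+1$, that is, $d\le1$. This is a contradiction.

Thus no graph satisfies the common hypothesis of Theorems~\ref{Thm:Primitive} and~\ref{Thm:Imprimitive}, and both theorems follow. \qed

\begin{remark}
For an arbitrary regular cover, the number $d=m_\theta/(r-1)=n\tau^2/(n-1+\tau^2)$ exceeds $1$. Hence \eqref{bound} gives $nr\le rd^2-d(d-1)<rd^2$. The resulting inequality $d>\sqrt n$ is equivalent to $\tau<-\sqrt{\sqrt n+1}$.
\end{remark}

\begin{remark}
Equality holds in \eqref{bound} for the hexagon and the icosahedron graph. The abelian $(9,3,3)$-covers, which do produce nine equiangular lines in $\mathbb C^3$, are not of the form \eqref{params}. Their lines come from the $\tau$-eigenspace. To run the argument of Section~\ref{ProofBound} in that space, one needs $-\theta^2$ not to be an eigenvalue, whereas for these covers $-\theta^2=-4=\tau$.
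\end{remark}

\end{document}
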